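\documentclass{ws-procs9x6-cpt16}

\begin{document}

\def\etal{{\it et al.}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\rf}[1]{(\ref{#1})}
\def\kbef{(\overline{k}_{\rm eff})}
\def\hb{\overline{h}}
\def\ve{\varepsilon}
\def\tr{{\rm tr}\,}

\title{CPT Violation and the Newtonian Potential\\
in the Gravity Sector of the SME}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The CPT-odd operators in the gravity sector of the Standard-Model Extension
leave the newtonian potential unchanged at first order.
Their second-order contribution is derived here in closed form for every odd mass dimension.
At mass dimension $5$ it is an inverse-cube potential,
and every nonzero choice of the $60$ coefficients produces it in almost every inertial frame.
Forty coefficients that are absent from the first-order dispersion relation
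also enter that relation at second order.
Published short-range and gravitational-wave results
then translate into limits of $10^{-4}$ to $10^{-3}$ m.
\end{abstract}

\bodymatter

\section{Introduction}

General Relativity and the Standard Model both respect local Lorentz symmetry.
A theory joining them at the Planck scale need not do so,
and small violations of Lorentz and CPT symmetry could survive at accessible energies.
Searches for these remnants are organized by an effective field theory,
the Standard-Model Extension (SME).\cite{sme,datatables}

The gauge-invariant terms of the linearized gravity sector
are classified at every mass dimension $d$.\cite{bk06,km16}
Those with even $d$ modify Newton's law.
For $d=6$ the potential of a point mass $M$ gains the term\cite{bkx15,bailey16}
\bea
\delta U &=& \frac{GM}{r^3}\Big[\frac32 \kbef_{jkjk}-9\kbef_{jkll}\hat r^j\hat r^k
+\frac{15}{2}\kbef_{jklm}\hat r^j\hat r^k\hat r^l\hat r^m\Big]
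\nonumber\\
&=& -\frac12 GM\,\kbef_{jklm}\partial_j\partial_k\partial_l\partial_m r .
\label{old}
\eea
Its $14$ observable coefficients have been constrained in short-range tests,\cite{shao16}
and the calculation has been extended to all even $d$.\cite{km17}

The terms with odd $d$ break CPT.
They cancel from the static potential at first order,
so they have been regarded as inaccessible to these tests.\cite{km16,bkx15,km17}
Of the $60$ coefficients $q^{(5)}$ at $d=5$,
$16$ combinations $k_{(V)}$ cause gravitational-wave birefringence
and are limited to about $10^{-13}$ m or less.\cite{shao20,gwv}
A set of $15$ combinations $K_{jklm}$ controls a velocity-dependent force.\cite{bh17}
Pulsar limits on these are of order $10^6$ m in a joint fit
and of order $10$ m at best for single components,\cite{sb18}
while lunar laser ranging reaches about $10^3$ m.\cite{bourgoin21}

Work beyond first order includes an exact covariant dispersion relation,\cite{km18}
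the propagator for the Chern-Simons term,\cite{jp03,csprop}
and exact static solutions for isotropic coefficients,
from which the $d=5$ terms drop out.\cite{bjso23}
In the fermion sector,
a CPT-odd coefficient is known to imitate a CPT-even one at second order.\cite{altschul06}

Here we obtain the second-order static potential for arbitrary CPT-odd operators.
For parity-even operators of any odd dimension,
we show that it vanishes only when the first-order gravitomagnetic field of the mass also vanishes.
For $d=5$,
we find the contribution to $\kbef_{jklm}$ and to the dispersion relation,
and we prove that no choice of the $60$ coefficients preserves Newton's law in all frames.
These results are then compared with published measurements.

\section{Framework}

\subsection{Static potential}

We take the quadratic action of Ref.\ \refcite{km16},
with conventional coupling to matter,
as the definition of the theory,
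and we keep the operators of one odd dimension $d\ge5$.
The signature is $(-+++)$,
fields vary as $e^{ip\cdot x}$,
and a dot denotes contraction.
Trace reversal is written $\hb=\tau h$.
For any vector $V$, define
\beq
[V]_{\mu\nu}=p_\mu V_\nu+p_\nu V_\mu-\eta_{\mu\nu}\,p\cdot V,
\qquad
[V]\cdot h=2V\cdot(p\cdot\hb).
\label{br}
\eeq
The field equations are
\beq
p^2\hb-[p\cdot\hb]+iQh=16\pi G\,T .
\label{fe}
\eeq
The first two terms are twice the linearized Einstein tensor,
and $iQ$ is twice the operator $\delta M$ of Ref.\ \refcite{km17}.
The operator $Q$ is a real homogeneous polynomial in $p$ of degree $d-2$.
It is antisymmetric, $h'\cdot Qh=-h\cdot Qh'$,
because the action has an odd number of derivatives.
By gauge invariance, $Qh$ is transverse to $p$ and vanishes for pure-gauge $h$.

A point mass at rest with four-velocity $u$ has $p^0=0$ and $\tau T=M\Delta/2$,
where $\Delta=\eta+2uu={\rm diag}(1,1,1,1)$.
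The solution is
\beq
h=\frac{8\pi GM}{p^2}\sum_{k\ge0}\left(\frac{-i\tau Q}{p^2}\right)^{k}\Delta ,
\label{ser}
\eeq
since every term obeys $p\cdot\hb=0$.
The potential is $U=h_{00}/2=\Delta\cdot\tau h/4$.
For $k\ge1$ it involves $\Delta\cdot Q(\tau Q)^{k-1}\Delta$,
which vanishes for odd $k$ by antisymmetry.

To evaluate the $k=2$ term,
let $J=Q\Delta$ and let $\vec J$ have components $J_{0j}$.
Then $\Delta\cdot Q\tau Q\Delta=-J\cdot\tau J$.
The identity $\Delta\cdot J=0$ gives $J_{00}=-J_{jj}$,
so that $J\cdot\tau J=-2N$ with
\beq
N(\vec p)=\vec J\cdot\vec J+\frac12\left(J_{jj}J_{kk}-J_{jk}J_{jk}\right).
\label{N}
\eeq
The Fourier transform of the potential is therefore
\beq
\widetilde U=\frac{4\pi GM}{p^2}\left[1-\frac{N}{p^4}+O(Q^4)\right].
\label{Up}
\eeq

The polynomial $N$ has degree $2d-4$, so $N(-i\nabla)=-N(\nabla)$.
Since $4\pi/p^6$ is the transform of $r^3/24$,
the correction is $\delta U=GM\,N(\nabla)r^3/24$.
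Write $N=\sum_j p^{2d-4-j}N_j$, with $N_j$ harmonic of degree $j$.
We use $\nabla^2r^3=12r$, $\nabla^2r=2/r$,
and Hobson's formula\cite{hobson}
\beq
N_j(\nabla)\,r^s=s(s-2)\cdots(s-2j+2)\,r^{s-j}N_j(\hat r).
\label{hob}
\eeq
For $r>0$ only three harmonics survive, and we obtain
\bea
\delta U&=&\frac{GM}{r^{2d-7}}\Big[\frac{(4d-13)!!}{8}N_{2d-4}(\hat r)
-\frac{(4d-15)!!}{2}N_{2d-6}(\hat r)
\nonumber\\
&&\qquad\qquad+(4d-17)!!\,N_{2d-8}(\hat r)\Big].
\label{pot}
\eea
It follows that $\delta U=0$ exactly when $p^6$ divides $N$.
For $d=5$ the bracket is $\frac{105}{8}N_6-\frac{15}{2}N_4+3N_2$
and the falloff is $1/r^3$, as in Eq.\ \rf{old}.

\subsection{Parity-even operators}

Suppose that $Q$ is invariant under spatial inversion in the rest frame of the mass.
Then $J_{00}$ and $J_{jk}$ are even in $\vec p$.
Being of odd degree, they vanish, which leaves $N=\vec J^{\,2}$.
The first-order term of Eq.\ \rf{ser} is purely gravitomagnetic,
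\beq
h_{0j}=i(-i)^{d-2}\,GM\,J_j(\nabla)\,r .
\label{h0j}
\eeq
By Eq.\ \rf{hob},
its curl vanishes for $r>0$ exactly when $p^4$ divides $\vec p\times\vec J$.

{\it For a parity-even operator of any odd dimension,
the potential \rf{pot} vanishes if and only if
the curl of the field \rf{h0j} vanishes outside the mass.}

One direction follows from $(\vec p\times\vec J)^2=p^2N$:
if $p^4$ divides $\vec p\times\vec J$, then $p^6$ divides $N$.
For the converse,
let $\vec V$ be any polynomial vector with $\vec p\cdot\vec V=0$
such that $p^2$ divides $\vec V^2$.
On the complex cone $p^2=0$,
a null vector orthogonal to $\vec p$ is parallel to $\vec p$,
so $\vec p\times\vec V$ vanishes there.
Because $p^2$ is irreducible,
$\vec V'=\vec p\times\vec V/p^2$ is a polynomial.
It is transverse and obeys $\vec V'^2=\vec V^2/p^2$.
If $p^6$ divides $N$, this step can be applied three times starting from $\vec J$.
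The result is the polynomial $-\vec p\times\vec J/p^4$, which proves the converse.

For $d=5$ this last polynomial is constant and transverse, hence zero,
and so $\vec J=0$.
Comparing Eq.\ \rf{h0j} with the metric of Ref.\ \refcite{bh17} gives
\beq
J_j=\frac12K_{jklm}p^kp^lp^m ,
\label{JK}
\eeq
with $K_{jklm}$ symmetric in its last three indices.
Thus, when parity is conserved,
every nonzero $K_{jklm}$ changes Newton's law.

In this sector the series \rf{ser} can also be summed.
The operator $(\tau Q)^2$ preserves the transverse tensors having only $0j$ components,
and it acts on them as a $2\times2$ matrix ${\cal M}$.
The term $k=2m+2$ contributes
$(-1)^{m+1}\vec J\cdot{\cal M}^m\vec J/p^{4m+4}$ to the bracket in Eq.\ \rf{Up}.
Wherever the inverse exists, this gives
\beq
\widetilde U=\frac{4\pi GM}{p^2}\left[1-\vec J\cdot(p^4+{\cal M})^{-1}\vec J\,\right].
\label{exact}
\eeq

\subsection{Mass dimension 5}

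We now allow arbitrary parity.
The coefficients $q^{(5)}$ have the Young tableau $[3,3,1]$,\cite{km16}
which is dual to that of the first derivative of the Riemann tensor.
Their Lorentz decomposition is therefore\cite{fulling}
$60=24\oplus16\oplus16'\oplus4$.
The pieces are, in order,
$(\frac52,\frac12)$ with its conjugate,
$(\frac32,\frac32)$,
$(\frac32,\frac12)$ with its conjugate,
and $(\frac12,\frac12)$.
Under rotations they contain $j=2,3$; $j=0,\ldots,3$; $j=1,2$; and $j=0,1$.
The $16$ and the $4$ are pseudotensors,
so their parity-odd components have even $j$.

The $4$ is the Chern-Simons term,\cite{jp03}
\beq
(Qh)_{\mu\nu}=\Omega_{(\mu}{}^{\alpha}\left(p^2\delta_{\nu)}^{\beta}-p_{\nu)}p^\beta\right)h_{\alpha\beta},
\qquad
\Omega_{\mu\alpha}=\epsilon_{\mu\alpha\rho\sigma}v^\rho p^\sigma .
\label{cs}
\eeq
With a suitable sign convention for $v$,
it gives $\vec J=p^2\,\vec p\times\vec v$ and $J_{jk}=0$.

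For null $p$, call $\ve$ a vacuum polarization if $p\cdot\overline\ve=0$.
These form a two-dimensional space modulo gauge.
The antisymmetric form that $Q$ induces on this space is the first-order birefringence,
whose coefficients $k_{(V)}$ make up the $16$.\cite{km16}
For the rest of this subsection we set $k_{(V)}=0$.
The form then vanishes for real null $p$, and by analyticity for complex null $p$.

The functional $h\mapsto h\cdot Q\ve$ now vanishes whenever $p\cdot\hb=0$.
By Eq.\ \rf{br}, there is a unique vector $W$ with
\beq
Q\ve=[W].
\label{W}
\eeq
Write $p=\lambda\tilde\lambda$ in terms of spinors,
and take $\ve$ of definite helicity with Weyl spinor $\lambda^4$.
Then $Q\ve$ has degrees $(5,1)$ in $(\lambda,\tilde\lambda)$,
so $W$ has degrees $(4,0)$.
Since $V\mapsto[V]$ is injective, $W$ is holomorphic for nonzero spinors.
It is therefore independent of $\tilde\lambda$ and a quartic polynomial in $\lambda$.
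The same argument applies to the opposite helicity.
Hence $W$ is linear in the Weyl tensor of $\ve$,
\beq
W_\mu=2\left(a_\mu^{jk}E_{jk}+b_\mu^{jk}B_{jk}\right),
\qquad
w_\mu\equiv a_\mu+ib_\mu .
\label{w}
\eeq
Here $E_{jk}=R_{0j0k}$ and $B_{jk}$ are its electric and magnetic parts.
The real symmetric traceless matrices $a_\mu$ and $b_\mu$
contain $40$ linear combinations of $q^{(5)}$.

Consider first the static potential.
For $p^0=0$ and complex null $\vec p$,
the tensor $\Delta$ is a vacuum polarization with $E_{jk}=p_jp_k/2$ and $B_{jk}=0$.
Thus $J-[W]$ is divisible by $p^2$, where $W_\mu=a_\mu^{jk}p_jp_k$.
We can write
\bea
J_j&=&p_jW_0+p^2L_j,
\nonumber\\
J_{jk}&=&p_jW_k+p_kW_j-\delta_{jk}\,\vec p\cdot\vec W+p^2Y_{jk},
\label{Jw}
\eea
with $\vec L$ and $Y$ linear in $\vec p$.
Transversality requires $\vec p\cdot\vec L=-W_0$ and $Y\vec p=-\vec W$.
The general solution is
\beq
\vec L=-a_0\,\vec p+\vec p\times\vec c,
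\qquad
Y_{jk}=\left(a_l^{jk}-a_j^{kl}-a_k^{jl}\right)p_l ,
\eeq
where the axial vector $\vec c$ is linear in $q^{(5)}$.
Substitution into Eq.\ \rf{N} gives $N=p^2P$, with
\beq
P=W_\mu W^\mu+p^2\left[\vec L^2+\frac12(\tr Y)^2-\frac12\tr Y^2\right].
\label{P}
\eeq
The $j=6$ term is absent, and $\delta U=GM\,P(\nabla)r/2$.
The potential has precisely the form \rf{old}, with
\beq
\kbef_{jklm}\,p^jp^kp^lp^m=-P
\label{keff}
\eeq
up to an unobservable multiple of $p^4$.

The $40$ combinations in Eq.\ \rf{w} are independent.
To see this, note that
$\epsilon^{\mu\nu\rho\sigma}R_{\alpha\beta\mu\nu}R_{\gamma\delta\rho\sigma}$
is a total derivative in the linearized theory,
so its product with a coordinate $x^m$ is a gauge-invariant $d=5$ term.
Take $\alpha\beta=0i$, and take $\gamma\delta$ dual to a spatial index $l$.
For static fields,
the part bilinear in $h_{00}$ and $h_{jk}$ is proportional to
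$x^m\partial_i\partial_kh_{00}\,G^{(3)}_{kl}$,
where $G^{(3)}$ is the linearized Einstein tensor of $h_{jk}$.
Partial integration turns this into $-\partial_ih_{00}\,G^{(3)}_{ml}$.
These parity-odd terms therefore produce
\beq
J_{jk}=\epsilon_{jlm}\epsilon_{krs}\,p_lp_r\,\beta_{ms}(\vec p)
\label{beta}
\eeq
for any symmetric $\beta$ linear in $\vec p$.

A totally symmetric traceless $\beta_{msn}p_n$ gives a $j=3$ current,
and $\beta_{ms}=p_z\delta_{ms}$ gives a $j=1$ current.
Neither vanishes identically on the cone.
Parity-odd coefficients with $j=3$ occur only in the $24$,
and those with $j=1$ occur only in the $16'$.
The covariant map $q^{(5)}\mapsto w$ is thus nonzero on both pieces.
By Schur's lemma it is an isomorphism on $24\oplus16'$,
and it annihilates the $4$.

Next consider propagation.
Set $T=0$ and $h=\ve+h_1+h_2$,
with $\ve$ spatial, transverse and traceless.
The frequency shift, and hence $p^2$, is of second order.
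At first order, Eqs.\ \rf{fe} and \rf{W} give $p\cdot\hb_1=iW$.
Contract the second-order equation with a second such polarization $\ve'^*$,
which removes $h_2$.
Antisymmetry and Eq.\ \rf{br} give $\ve'^*\cdot Qh_1=-2iW'^*\cdot W$, and so
\beq
p^2\,\ve'^*\cdot\ve+2W'^*\cdot W=0 .
\eeq
Use the helicity basis $\ve_{jk}=e_je_k$ and its conjugate,
where $\vec e=(\hat\theta+i\hat\phi)/\sqrt2$,
and choose the sign of $B_{jk}$ so that $B=iE$ for $\ve$.
Then $W_\mu=\omega^2\hat w_\mu$ with $\hat w_\mu=w_\mu^{jk}e_je_k$,
and diagonalization yields
\beq
\omega=|\vec p|\left[1+\omega^2\left(\hat w^*\cdot\hat w\pm|\hat w\cdot\hat w|\right)\right].
\label{disp}
\eeq
This has the frequency dependence of the $d=6$ dispersion and birefringence in Ref.\ \refcite{km16}.

Both corrections in Eq.\ \rf{disp} vanish in all directions exactly when
\beq
w_\mu=\ell_\mu\psi ,
\label{null}
\eeq
with $\ell$ a real null vector and $\psi$ a complex symmetric traceless matrix.
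Sufficiency is immediate.
For necessity, $W(\lambda)^*\cdot W(\lambda)=0$ for all $\lambda$
implies $W(\lambda')^*\cdot W(\lambda)=0$ for all $\lambda$ and $\lambda'$,
because $W$ is holomorphic.
Any vector in the span of the values of $W$ that has no time component must then vanish.
The span is therefore at most one-dimensional.
A vector $\ell$ generating it obeys $\ell^*\cdot\ell=\ell\cdot\ell=0$,
so its real and imaginary parts are null and orthogonal, and hence parallel.

\subsection{All 60 coefficients affect Newton's law}

The potential can vanish in one frame.
For example, a timelike Chern-Simons vector gives $J=0$ in its rest frame.
Opposite parities can also cancel:
combining $\vec J=p^2\vec p\times\vec v$
with $\beta_{ms}=(\vec v\cdot\vec p)\delta_{ms}$ in Eq.\ \rf{beta}
gives $N=\vec v^{\,2}p^6$.
Such cancellations never persist under all boosts.

{\it For every nonzero $q^{(5)}$,
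the potential \rf{pot} is nonzero for a mass at rest in almost every inertial frame.}

The potential depends analytically on the frame.
It is therefore enough to show that the set $Z$ of coefficients
giving $\delta U=0$ in all frames contains only zero.
This set is closed and is invariant under Lorentz transformations and rescaling.
Take $q^{(5)}$ in $Z$.

First, $k_{(V)}=0$.
At a complex null $\vec p$,
choose $\vec f$ orthogonal to $\vec p$ and independent of it.
By transversality, $J_{jk}$ is a combination of symmetric products of $\vec p$ and $\vec f$,
and for such a tensor the last term of Eq.\ \rf{N} vanishes.
Thus $N=0$ implies $\vec J^{\,2}=0$,
so $\vec J$ is parallel to $\vec p$ and $\vec f\cdot\vec J=0$.
This says that $\ve\cdot Q\Delta=0$ for $\ve=uf+fu$.
The polarization $\ve$ has $E=0$ and $B\ne0$,
so it is independent of $\Delta$ modulo gauge,
and the birefringence form vanishes at $p$.
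A generic complex null $p$ has real and imaginary parts spanning a spacelike plane,
so it has $p^0=0$ in some frame.
The form therefore vanishes identically.

Second, $w$ has the form \rf{null}.
By Eq.\ \rf{P}, $W\cdot W=0$ for the polarization $\Delta$ of any frame in which $p^0=0$.
For a given $p$,
these frames are related by boosts orthogonal to the spacelike plane.
A boost of rapidity $\zeta$ multiplies the two helicity parts of $\Delta$,
both of which are nonzero, by $e^{\pm2\zeta}$.
Hence $(e^{2\zeta}W_++e^{-2\zeta}W_-)^2=0$ for all $\zeta$,
which gives $W_\pm\cdot W_\pm=W_+\cdot W_-=0$.
By analyticity this holds for real null $p$ as well,
so both corrections in Eq.\ \rf{disp} vanish.

Third, $w=0$.
Suppose otherwise.
Choose the $z$ axis generically,
so that the vector $\ell$ and the Weyl-type tensor $\psi$
have nonzero components of maximal boost weights $1$ and $2$.
Boost along $z$, rescale by $e^{-3\zeta}$, and let $\zeta\to\infty$.
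The limit lies in $Z$.
It has $a_\mu=\ell'_\mu A$,
where $\ell'=(1,0,0,\pm1)$
and $A$ is a nonzero symmetric traceless matrix in the $xy$ plane.
The limit carries angular momentum $\pm2$ about $z$, so $\vec c=0$.
We then find
\beq
W\cdot W=\tr Y=0,
\qquad
\vec L^2=|A\vec p|^2,
\qquad
\tr Y^2=2|A\vec p|^2+p_z^2\,\tr A^2 .
\eeq
Equation \rf{P} gives $P=-\frac12p^2p_z^2\,\tr A^2$.
This is not a multiple of $p^4$, which is a contradiction.

Only the Chern-Simons term remains, with $P=p^2(\vec p\times\vec v)^2$.
This is a multiple of $p^4$ only if $\vec v=0$.
Requiring this in every frame gives $v^\mu=0$ and completes the proof.

Since $\delta U$ is quadratic in $q^{(5)}$,
compactness of the unit sphere gives a further consequence.
A bound on $\delta U$ throughout any open set of frames
bounds all $60$ coefficients at once.

\section{Experiment and observation}

The limits below reinterpret published results and involve no new fit to data.
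They assume that the second-order terms are not canceled by independent $d=6$ coefficients,
including any that a nonlinear completion of the action may generate.
The coefficients $k_{(V)}$ are far too small to matter and are set to zero.

For short-range tests,
Eq.\ \rf{keff} allows the existing analyses to be used with no change in the signal model.
In terms of the Newton spherical coefficients of Ref.\ \refcite{km17},
the potential is $\delta U=GM\sum k^{N(6)}_{jm}Y_{jm}/r^3$ with $j=2,4$.
Suppose that parity is conserved in the Sun-centered frame,
and neglect the laboratory velocity.
Equations \rf{pot} and \rf{JK} then give, on the unit sphere,
\beq
\frac14\left|K_{JKLM}\hat p^K\hat p^L\hat p^M\right|^2
={\rm const}+\frac13\sum_mk^{N(6)}_{2m}Y_{2m}-\frac{2}{15}\sum_mk^{N(6)}_{4m}Y_{4m}.
\label{sph}
\eeq

The constant is unobservable, but it cannot conceal a signal.
The field $\vec J$ is tangent to the sphere,
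so it has a zero by the hairy-ball theorem.
The left-hand side is therefore at most twice the largest modulus
of the remaining terms on the right.
The addition theorem gives
$|\sum_mk^{N(6)}_{jm}Y_{jm}|\le\sqrt{(2j+1)/4\pi}\,\|k_j\|$,
where $\|k_j\|^2=\sum_m|k^{N(6)}_{jm}|^2$.
Also, the norm of a symmetric multilinear form on a euclidean space
equals its maximum modulus on equal unit vectors.\cite{banach}
Every component consequently satisfies
\beq
|K_{JKLM}|^2\le\frac{4}{\sqrt\pi}\left(\frac{\sqrt5}{3}\|k_2\|+\frac25\|k_4\|\right).
\label{ineq}
\eeq

Table 2 of Ref.\ \refcite{km17} lists the spherical coefficients
derived from the combined HUST and IU analysis.\cite{shao16}
Setting each entry to the modulus of its central value plus its quoted error gives
$\|k_2\|\le3.3\times10^{-7}$ m$^2$ and $\|k_4\|\le4.2\times10^{-7}$ m$^2$.
It follows that
\beq
|K_{JKLM}|<1\times10^{-3}\ {\rm m}
\label{lab}
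\eeq
for all $15$ components simultaneously,
with the other parity-even coefficients left free.
This is about six orders of magnitude below the lunar limits
and nine below the joint pulsar limits.

The result \rf{lab} is only a leading-order limit,
like the analysis from which it is drawn.
A millimeter exceeds the smallest test-mass separations,
so values near or above it call for a fit using Eq.\ \rf{exact}.
The spatial Chern-Simons vector illustrates what happens in that regime.
Applying Eq.\ \rf{cs} twice more gives ${\cal M}\vec J=\vec J^{\,2}\vec J$,
so that
\beq
\widetilde U=\frac{4\pi GM}{p^2\left[1+(\vec p\times\vec v)^2\right]} .
\eeq
For parallel planes with normal $\hat n$,
this is a Yukawa correction of strength $-1$ and range $|\hat n\times\vec v|$.
In this case a large coefficient removes most of the newtonian attraction,
so it does not decouple from the experiment.

For gravitational waves the expansion parameter $\omega|w|$
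is only about $10^{-9}$ at $100$ Hz and $|w|\sim1$ mm,
so higher orders are negligible.
The absence of mode splitting in GW150914
was used in Ref.\ \refcite{km16} to bound $d=6$ birefringence.
Under the same assumptions, Eq.\ \rf{disp} turns that bound into
\beq
|\hat w\cdot\hat w|<8\times10^{-9}\ {\rm m}^2
\eeq
at polar angle $\theta\simeq160^\circ$ in the Sun-centered frame.

Expand $a_\mu$ and $b_\mu$ in real orthonormal spherical tensors
with azimuthal numbers $|m|=0,1,2$,
and let one coefficient at a time be nonzero.
The contraction of such a tensor with $e_je_k$ has modulus at least
$\sqrt{3/8}\,\sin^2\theta$,
$|\sin\theta\cos\theta|/\sqrt2$,
and $|\cos\theta|/\sqrt2$, respectively.
The $40$ coefficients are then limited to approximately
\beq
1.3\times10^{-3}\ {\rm m},
\qquad
4\times10^{-4}\ {\rm m},
\qquad
1.4\times10^{-4}\ {\rm m}
\eeq
for $|m|=0,1,2$.
By Eqs.\ \rf{JK} and \rf{Jw},
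the five components of $a_0$ form the $j=2$ part of $K_{JKLM}$,
where the gain over single-component pulsar limits is about four orders of magnitude.
We know of no earlier direct limits on the remaining $35$.

Later catalogs have tightened $d=6$ birefringence limits
by factors of $10^3$ to $10^5$,\cite{shao20}
and they also constrain nonbirefringent dispersion.\cite{gong23}
A nonzero $w$ of definite parity has $w_0$ real and $w_j$ imaginary, or the reverse,
so it cannot have the form \rf{null}.
A joint fit of these catalogs to Eq.\ \rf{disp}
would therefore bound all $20$ components of either parity at once.

\begin{thebibliography}{xx}

\bibitem{sme}
D.\ Colladay and V.A.\ Kosteleck\'y,
Phys.\ Rev.\ D {\bf 55}, 6760 (1997);
Phys.\ Rev.\ D {\bf 58}, 116002 (1998);
V.A.\ Kosteleck\'y, Phys.\ Rev.\ D {\bf 69}, 105009 (2004).

\bibitem{datatables}
V.A.\ Kosteleck\'y and N.\ Russell,
{\it Data Tables for Lorentz and CPT Violation,}
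arXiv:0801.0287.

\bibitem{bk06}
Q.G.\ Bailey and V.A.\ Kosteleck\'y,
Phys.\ Rev.\ D {\bf 74}, 045001 (2006).

\bibitem{km16}
V.A.\ Kosteleck\'y and M.\ Mewes,
Phys.\ Lett.\ B {\bf 757}, 510 (2016).

\bibitem{bkx15}
Q.G.\ Bailey, V.A.\ Kosteleck\'y, and R.\ Xu,
Phys.\ Rev.\ D {\bf 91}, 022006 (2015).

\bibitem{bailey16}
Q.G.\ Bailey,
{\it Gravity Sector of the SME,}
arXiv:1607.07113.

\bibitem{shao16}
C.G.\ Shao \etal,
Phys.\ Rev.\ Lett.\ {\bf 117}, 071102 (2016).

\bibitem{km17}
V.A.\ Kosteleck\'y and M.\ Mewes,
Phys.\ Lett.\ B {\bf 766}, 137 (2017).

\bibitem{shao20}
L.\ Shao,
Phys.\ Rev.\ D {\bf 101}, 104019 (2020).

\bibitem{gwv}
Z.\ Wang, L.\ Shao, and C.\ Liu, arXiv:2108.02974;
L.\ Haegel \etal, arXiv:2210.04481;
A.G.\ Abac \etal, arXiv:2603.19020.

\bibitem{bh17}
Q.G.\ Bailey and D.\ Havert,
Phys.\ Rev.\ D {\bf 96}, 064035 (2017).

\bibitem{sb18}
L.\ Shao and Q.G.\ Bailey,
Phys.\ Rev.\ D {\bf 98}, 084049 (2018).

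\bibitem{bourgoin21}
A.\ Bourgoin \etal,
Phys.\ Rev.\ D {\bf 103}, 064055 (2021).

\bibitem{km18}
V.A.\ Kosteleck\'y and M.\ Mewes,
Phys.\ Lett.\ B {\bf 779}, 136 (2018).

\bibitem{jp03}
R.\ Jackiw and S.-Y.\ Pi,
Phys.\ Rev.\ D {\bf 68}, 104012 (2003).

\bibitem{csprop}
B.\ Pereira-Dias, C.A.\ Hernaski, and J.A.\ Helay\"el-Neto,
Phys.\ Rev.\ D {\bf 83}, 084011 (2011).

\bibitem{bjso23}
Q.G.\ Bailey, J.L.\ James, J.R.\ Slone, and K.\ O'Neal-Ault,
arXiv:2210.00605.

\bibitem{altschul06}
B.\ Altschul,
J.\ Phys.\ A {\bf 39}, 13757 (2006).

\bibitem{hobson}
E.W.\ Hobson,
{\it The Theory of Spherical and Ellipsoidal Harmonics,}
Cambridge University Press, Cambridge, 1931.

\bibitem{fulling}
S.A.\ Fulling, R.C.\ King, B.G.\ Wybourne, and C.J.\ Cummins,
Class.\ Quantum Grav.\ {\bf 9}, 1151 (1992).

\bibitem{banach}
S.\ Banach,
Studia Math.\ {\bf 7}, 36 (1938).

\bibitem{gong23}
C.\ Gong \etal,
arXiv:2302.05077.

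\end{thebibliography}
\end{document}
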